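# Gessel identities for last passage times between arbitrary points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the joint law of all the last passage times between finitely many arbitrary points in the Bernoulli model. The geometric and Poisson laws follow by specialization. When the points form an increasing sequence, the law is an integral over a product of unitary groups, which extends Gessel's identity. In the Poisson model it also expands into a series of Borodin–Okounkov type. Every finite-dimensional distribution of the directed landscape is a limit of finite sums of these series.

## 1. Introduction

Mark the cells $(i,k)$ of an $M\times N$ board independently, with probabilities $x_iy_k$, where $0<x_i,y_k<1$. For lattice points $p\le q$, let $G(p,q)$ be the length of the longest chain of marked cells between $p$ and $q$ that increases strictly in both coordinates. Put $G(p,q)=0$ if $p\not\le q$.

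Alphabets will be added and multiplied as sums of letters. We write $A^*$ for the alphabet of inverses, and $\Omega[A-B]=\prod_{b\in B}(1-b)\prod_{a\in A}(1-a)^{-1}$. For an alphabet $J=z_1+\dots+z_k$ running over a circle, the Weyl measure of $U(k)$ is
$$dJ=\frac1{k!}\prod_{a\ne b}(1-z_a/z_b)\prod_a\frac{dz_a}{2\pi \mathrm i\,z_a}.$$
Let $X,Y$ be the parameters of the rows and columns between $p$ and $q$. Gessel's identity [Ge, Ra] can then be written
$$\mathbb P\big(G(p,q)\le g\big)=\Omega[-XY]\sum_{\ell(\lambda)\le g}s_\lambda(X)s_\lambda(Y)=\iint\Omega[XJ^*+YI^*+JI-XY]\,dJ\,dI,\tag{1}$$
with $|J|=|I|=g$.

The problem treated here is to find the joint law of all the $G(p_i,p_j)$, for arbitrary points $p_0,\dots,p_m$. We refine each passage time by prescribing the side on which the chain passes each intermediate point. Such a prescription is called a *route*. The law of the refined times is a sum of explicit products, indexed by flags of subsets (Th. 7).

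For increasing points, each route $c$ carries two unitary groups, and the exponent in (1) becomes
$$\sum_c\Big((R_c-B_{c-1})J_c^*+(S_c-C_{c+1})I_c^*+(J_c-J_{c-1})I_c-(R_c-R_{c-1})S_c\Big).\tag{2}$$
Here $R_c,S_c$ are the rows and columns available to the route, and $B_c=R_c-J_c$, $C_c=S_c-I_c$ are those that it hands on to longer routes (Th. 9). A series expansion follows (Th. 10).

Joint laws were previously known in two situations.

- **One source, or one initial profile.** Space-like targets are covered by [PS, OR, MQR]. Time-like targets are covered by Johansson [Jo], Johansson and Rahman [JR], Baik and Liu [BL], and Liu [Li].
- **Sources on one space-like path, targets on another.** The passage times are then the ranks of one random Demazure product, which is governed by Grothendieck polynomials [FK, KM, MPPY]. For coloured vertex models in this geometry, see [BW, BK].

Other configurations are related to these by the symmetries of [BGW, Da]. To our knowledge, no formula was available when sources and targets both occur at several times. An example is the pair $G(p_0,p_2)$, $G(p_1,p_3)$ for four increasing points.

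The scaling limit of the passage times is the directed landscape [DOV, DV]. We obtain its finite-dimensional distributions only as limits (Cor. 11). We have not been able to take the limit inside the series, and we do not claim a limit-free formula for the landscape.

## 2. Routes

Give row $i$ the letter $x_i$ and column $k$ the letter $1/y_k$. We suppose that these $n=M+N$ letters are distinct, and call their set $E$. A lattice point $p=(i,k)$ divides $E$ into
$$E^-(p)=\{x_{i'}:i'>i\}\cup\{1/y_{k'}:k'\le k\}$$
and its complement $E^+(p)$.

A *front* is a path from $(M,0)$ to $(0,N)$ with steps $(-1,0)$ and $(0,1)$. The rows and columns that it crosses give an ordering $t=(t_1,\dots,t_n)$ of $E$. Its vertex number $s$ has $E^-=\{t_1,\dots,t_s\}$. Pushing a front over the cell $(i,k)$ exchanges two letters $t_s=x_i$ and $t_{s+1}=1/y_k$.

A *height* is a function $f:\{0,\dots,n\}\to\mathbb Z$ with $f(s-1)-f(s)\in\{0,1\}$. Its *particles* are the $s$ for which this difference is $1$. Operators act on the right. The operator $\tau_s$ replaces $f(s)$ by $\min(f(s-1),f(s+1)+1)$, so it moves a particle from $s$ to $s+1$ if that place is free.

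Heights evolve with the front: an unmarked cell applies $\tau_s$, and a marked cell does nothing. A height on a front thus extends to all the lattice points beyond it. The evolution commutes with minima and with the addition of constants. It also preserves inclusions between sets of particles.

Number the points $p_0,\dots,p_m$ by increasing sum of coordinates. Put $E_j^\pm=E^\pm(p_j)$ and $s_j=|E_j^-|$. Let $U_j$ be the front bounding the union of the rectangles $[0,p_h]$, $h\le j$. Then $p_j$ is the vertex number $s_j$ of $U_j$.

The height $v_j(s)=\max(s_j-s,0)$ on $U_j$ extends to
$$q\longmapsto|E_j^-\setminus E^-(q)|-G(p_j,q).\tag{3}$$
Indeed, for a cell in the quadrant beyond $p_j$, the evolution is the usual recursion for longest chains. For any other cell beyond $U_j$, both letters lie on the same side of $p_j$, and the height does not change.

We now define ordered lists $\mathcal C_j$ of *routes ending at* $p_j$. The list $\mathcal C_0$ is empty, and
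$$\mathcal C_{j+1}=\big(c^-:c\in\mathcal C_j\big),\ (j),\ \big(c^+:c\in\mathcal C_j\big).$$
The route $(j)$ starts at $p_j$, and $c^\pm$ starts where $c$ does. To a height $f$ on $U_j$ we attach
$$f^-(s)=f(\min(s,s_j)),\qquad f^+(s)=f(\max(s,s_j))+v_j(s).$$
The heights of the routes of $\mathcal C_{j+1}$ are given on $U_j$ by $f_{(j)}=v_j$ and $f_{c^\pm}=f_c^\pm$. They then evolve. For a route $c$ from $p_i$ to $p_j$, put
$$G_c=|E_i^-\setminus E_j^-|-f_c(p_j).$$
Since $f=\min(f^-,f^+)$, formula (3) gives
$$G(p_i,p_j)=\max\{G_c:\ c\text{ a route from }p_i\text{ to }p_j\}.\tag{4}$$
It is therefore enough to find the law of the vector $G=(G_c)$.

For $c\in\mathcal C_j$, let $a_c$ and $b_c$ count the particles of $f_c$ on $U_j$ that lie in $[1,s_j]$ and in $(s_j,n]$. Put $e_c=a_c+b_c$ and $o_c=f_c(n)$. Then $f_c(p_j)=b_c+o_c$, and
$$\begin{aligned}e_{(j)}&=s_j,& e_{c^-}&=a_c,& e_{c^+}&=s_j+b_c,\\ o_{(j)}&=0,& o_{c^-}&=o_c+b_c,& o_{c^+}&=o_c.\end{aligned}\tag{5}$$
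These relations are triangular, and express $a,b,e,o$ as affine functions of $G$. We use the same letters for their values at any integer vector $g$.

The vector $g$ is *admissible* if $a_c$ and $b_c$ increase weakly along each $\mathcal C_j$, with $0\le a_c\le s_j$ and $0\le b_c\le n-s_j$. By induction on $j$, the sets of particles of the $f_c$ increase along $\mathcal C_j$. Hence $G$ is always admissible.

**Lemma 1.** *Suppose that $p_0\le\dots\le p_m$, and let $c$ be a route from $p_i$ to $p_j$. If $c$ has the sign $\pm$ at $p_h$, erase the marks of the cells having both letters in $E_h^\mp$. Then $G_c$ is the length of the longest remaining chain from $p_i$ to $p_j$.*

*Proof.* Let $\tilde f_c$ be the evolution of $v_i$ after erasure. By (3), it suffices to show that $f_c=\tilde f_c$ on the quadrant $\{q\ge p_h\}$, for $c\in\mathcal C_{h+1}$. This is clear for $c=(h)$. No mark of the quadrant has been erased, so we only have to compare the two functions on its sides.

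Let $c=d^-$, and use induction on $h$. On the side where the second coordinate is constant, $f_c=f_d=\tilde f_d=\tilde f_c$. On the other side, $f_c$ is constant because $f_d^-$ has no particle after $s_h$, and $\tilde f_c$ is constant by (3).

For $c=d^+$ the two sides exchange their roles. Both functions then increase by one at each step along the first side. ∎

## 3. Divided differences and Grothendieck polynomials

We consider functions $\varphi(z)$ of an ordering $z=(z_1,\dots,z_n)$ of $E$. Let $\varphi^{(i)}$ be obtained by exchanging $z_i$ and $z_{i+1}$. The isobaric divided differences are
$$\varphi\,\pi_i=\frac{\varphi-(z_i/z_{i+1})\,\varphi^{(i)}}{1-z_i/z_{i+1}},\qquad \varphi\,\hat\pi_i=\varphi\,\pi_i-\varphi=\frac{(z_i\varphi)\,\pi_i}{z_{i+1}}.$$
They commute with multiplication by functions symmetric in $z_i,z_{i+1}$. Put
$$D(z)=\prod_{i<k}(1-z_i/z_k),\qquad(\varphi,\psi)=\sum_z\frac{\varphi(z)\psi(z)}{D(z)}.$$
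Grouping the orderings in pairs gives $(\varphi\pi_i,\psi)=(\varphi\pi_i,\psi\pi_i)$. So $\pi_i$ and $\hat\pi_i$ are self-adjoint.

We read a permutation $w$ as placing the colour $i$ at the position $w_i$. Its heights are $h_i(s)=\#\{i'\le i:w_{i'}>s\}$, and the Bruhat order compares all the heights. The $\tau_s$ act on permutations through their heights.

Let $\rho_i$ exchange $w_i$ and $w_{i+1}$ if $w_i<w_{i+1}$, and fix $w$ otherwise. It replaces $h_i$ by $\min(h_{i-1}+1,h_{i+1})$, and therefore commutes with every $\tau_s$. This is the min-plus description of the Demazure product; see [Pf].

For a front $t$, define
$$\mathfrak G^t_{\rm id}=D(t)\,\delta_{z,t},\qquad\mathfrak G^t_{w\rho_i}=\mathfrak G^t_w\,\pi_i .$$
This makes sense because the $\pi_i$ are idempotents satisfying the braid relations. Up to indexing, these functions are the values of the double Grothendieck polynomials [LS].

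By self-adjointness, $(\mathfrak G_w^t,1)=1$. Write $t_v=(t_{v_1},\dots,t_{v_n})$. Induction on the length of $w$ gives
$$\mathfrak G^t_w(t_v)=0\ \text{ unless } v\le w,\qquad\mathfrak G^t_w(t_w)=\prod_{i<k,\ w_i<w_k}(1-t_{w_i}/t_{w_k}).\tag{6}$$
For the longest permutation $w_0$, the function $\mathfrak G^t_{w_0}$ is symmetric, and so it equals $1$.

The next lemma is a form of the Yang–Baxter relation of [FK].

**Lemma 2.** *Let $t'$ be obtained from $t$ by exchanging $t_s$ and $t_{s+1}$, and put $q=t_s/t_{s+1}$. Then*
$$\mathfrak G^t_w=q\,\mathfrak G^{t'}_w+(1-q)\,\mathfrak G^{t'}_{w\tau_s}.$$

*Proof.* Since $\tau_s$ commutes with the $\rho_i$, we may take $w={\rm id}$. We have $D(t')=-D(t)/q$. The function $\mathfrak G^{t'}_{\rm id}\pi_s$ equals $D(t)/(1-q)$ at $t$ and at $t'$, and vanishes elsewhere. The identity follows. ∎

When a front is pushed over a cell, $q=x_iy_k$ is the probability that the cell is marked. So the expectation of $\mathfrak G^t_w$ does not change during the evolution.

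Now fix a vertex $s$ of the front, with its two sets $E^\pm$. We say that $w$ *splits* if $w_1,\dots,w_{n-s}>s$. In that case we put
$$w\gamma=(w_{n-s+1},\dots,w_n,w_1,\dots,w_{n-s}).$$
Define an operator $\Gamma$ by
$$(\varphi\,\Gamma)(z',z'')=\Omega[-E^-(E^+)^*]\ \varphi(z'',z')$$
when $z'$ is an ordering of $E^-$ and $z''$ is an ordering of $E^+$. At all other orderings, $\varphi\Gamma$ is zero.

**Lemma 3.** *One has $\mathfrak G^t_w\Gamma=\mathfrak G^t_{w\gamma}$ if $w$ splits, and $\mathfrak G^t_w\Gamma=0$ otherwise.*

*Proof.* The orderings $(z'',z')$ are the $t_v$ for which $v$ splits. Splitting means $h_{n-s}(s)=n-s$, so it passes from $v$ to every $w\ge v$. The second assertion now follows from (6).

The least splitting permutation is $w_*=(s+1,\dots,n,1,\dots,s)$, and (6) gives $\mathfrak G^t_{w_*}\Gamma=D(t)\delta_{z,t}$. The other splitting permutations come from $w_*$ by the $\rho_i$ with $i\ne n-s$. The maps $\gamma$ and $\Gamma$ intertwine these $\rho_i$ and $\pi_i$, with the same shift of indices. ∎

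The *pattern* of $w$ is the word whose $i$-th letter is $+$ if $w_i>s$, and $-$ otherwise. Any word $\sigma$ with $s$ minus signs can be sorted into $+\cdots+-\cdots-$ by exchanges $-+\to+-$, at places $i_1,\dots,i_r$. Put $\pi_\sigma=\pi_{i_1}\cdots\pi_{i_r}$, and define $\hat\pi_\sigma$ and $\rho_\sigma$ in the same way. Two sortings differ by commutations only, so these operators are well defined.

If $w$ has pattern $\sigma$, then $w\rho_\sigma\gamma$ lists the values $w_i\le s$ and then the values $w_i>s$, each group in its original order.

**Lemma 4.** *One has $\mathfrak G^t_w\hat\pi_\sigma\Gamma=\mathfrak G^t_{w\rho_\sigma\gamma}$ if $w$ has pattern $\sigma$, and $\mathfrak G^t_w\hat\pi_\sigma\Gamma=0$ otherwise.*

*Proof.* For a sorted word this is Lemma 3. Otherwise, let $\sigma'$ come from $\sigma$ by an exchange at the place $i$.

If $w_i>w_{i+1}$, then $\mathfrak G^t_w\hat\pi_i=0$, and the pattern of $w$ is not $\sigma$. If $w_i<w_{i+1}$, then $\mathfrak G^t_w\hat\pi_i=\mathfrak G^t_{w\rho_i}-\mathfrak G^t_w$. In this case $w$ cannot have pattern $\sigma'$, while $w\rho_i$ has pattern $\sigma'$ exactly when $w$ has pattern $\sigma$. One concludes by induction. ∎

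## 4. Staircase kernels

The operators $\pi_\sigma$ and $\hat\pi_\sigma$ have kernels that factor completely. This rests on two elementary identities:
$$\begin{aligned}(1-\beta/z_{i+1})(1-z_i/\alpha)\ \pi_i&=1-\beta/\alpha,\\ \frac{\beta}{z_i}(1-\beta/z_{i+1})(1-z_i/\alpha)\ \hat\pi_i&=\frac{\beta}{z_{i+1}}(1-\beta/\alpha).\end{aligned}\tag{7}$$
The first one, and its use for building a kernel one factor at a time, are taken from Fu and Lascoux [FL, §5]. The second follows from the first.

For a word $\sigma$ and an ordering $t$, put
$$N_\sigma(z;t)=\frac{\displaystyle\prod_{i<k,\ \sigma_i=+}(1-t_i/z_k)\prod_{i<k,\ \sigma_k=-}(1-z_i/t_k)}{\displaystyle\prod_{i<k,\ \sigma_i=+,\ \sigma_k=-}(1-t_i/t_k)},\qquad\hat N_\sigma=N_\sigma\prod_{\sigma_i=+}\frac{t_i}{z_i}.$$

**Proposition 5.** *Let $\bar t$ list the $t_i$ with $\sigma_i=+$, followed by the $t_i$ with $\sigma_i=-$. Then*
$$(\varphi\,\pi_\sigma)(\bar t)=\big(\varphi,N_\sigma(\cdot\,;t)\big),\qquad(\varphi\,\hat\pi_\sigma)(\bar t)=\big(\varphi,\hat N_\sigma(\cdot\,;t)\big).$$

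*Proof.* Suppose that $\sigma$ is sorted and that $N_\sigma(z;t)\neq0$. The first product forces $z_1=t_1$, $z_2=t_2,\dots$ at the plus signs. The second forces $z_n=t_n$, $z_{n-1}=t_{n-1},\dots$ at the minus signs. So both kernels equal $D(t)\delta_{z,t}$.

Suppose now that $\sigma$ has $-+$ at the places $i,i+1$, with letters $t_i=\alpha$ and $t_{i+1}=\beta$. Exchange these two places to obtain $\sigma'$ and $t'$. Then $N_\sigma(z;t)$ is symmetric in $z_i,z_{i+1}$, and
$$N_{\sigma'}(z;t')=N_\sigma(z;t)\,\frac{(1-\beta/z_{i+1})(1-z_i/\alpha)}{1-\beta/\alpha}.$$
By (7), $N_{\sigma'}\pi_i=N_\sigma$ and $\hat N_{\sigma'}\hat\pi_i=\hat N_\sigma$. Self-adjointness completes the induction. ∎

We shall also need to symmetrize these kernels when the $z_i$ are free variables.

**Lemma 6.** *Let $\sigma$ consist of $\mu$ plus signs followed by $\nu$ minus signs, and let $T=t_1+\dots+t_{\mu+\nu}$. Summing over the orderings $z$ of an alphabet $Z$ of $\mu+\nu$ variables, one has*
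$$\sum_z\frac{N_\sigma(z;t)}{D(z)}=1,\qquad\sum_z\frac{\hat N_\sigma(z;t)}{D(z)}=\oint\Omega[u(T-Z)^*]\,\frac{du}{2\pi\mathrm i\,u}.$$
*The contour encloses $0,t_1,\dots,t_\mu$ and no other letter of $T$.*

*Proof.* Both sums are Laurent polynomials, being alternants divided by the Vandermonde determinant. The kernel $N_\sigma$ has at most $k-1$ factors in $1/z_k$, and at most $\mu+\nu-k$ factors in $z_k$. The denominator $D$ has exactly these numbers of factors. So $N_\sigma/D$ stays bounded when one variable tends to $0$ or to $\infty$. The first sum is therefore constant, and its value at $Z=T$ is $1$.

For the same reason, the second sum is an affine function of $1/\zeta$, for each letter $\zeta$ of $Z$. The same holds for the integral. If $\mu=0$, both sides equal $1$. If $\nu=0$, both equal $\prod t_i/\prod z_i$.

In the remaining case, put $\zeta=t_1$. Only the orderings with $z_1=t_1$ contribute, and both sides reduce to the case $(\mu-1,\nu)$. Putting $\zeta=t_{\mu+\nu}$ reduces them to the case $(\mu,\nu-1)$. Two values determine an affine function, so the lemma follows by induction. ∎

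## 5. The joint law

Let $g$ be admissible. For each $j$ and each $c\in\mathcal C_j$, choose sets $A_c\subset E_j^-$ and $B_c\subset E_j^+$, of cardinalities $a_c$ and $b_c$, increasing along $\mathcal C_j$. Put
$$F_{(j)}=E_j^-,\qquad F_{c^-}=A_c,\qquad F_{c^+}=E_j^-+B_c.$$
Such a choice is a *system of type $g$* if $B_c\subset F_c$ and $F_c\cap E_j^-\subset A_c$ for all $j$ and all $c\in\mathcal C_j$. It determines the alphabets
$$R_c=F_c\cap E_j^+,\quad S_c=(E_j^-\setminus F_c)^*,\quad C_c=(E_j^-\setminus A_c)^*,\quad J_c=R_c-B_c,\quad I_c=S_c-C_c .$$
The last two have the same cardinality $k_c$.

When $j$ is fixed, we number the routes of $\mathcal C_j$ from $1$ to $l=2^j-1$. The alphabets $B_0,R_0,J_0,I_0$ and $C_{l+1},J_{l+1},I_{l+1}$ are empty. Put
$$\Theta_j=\sum_{c=1}^l\Big((B_c-B_{c-1})J_c^*+(C_c-C_{c+1})I_c^*+(J_c-J_{c-1})I_c-(R_c-R_{c-1})S_c\Big),$$
$$W_j=\prod_{c=1}^{l+1}\oint u^{k_c-k_{c-1}}\,\Omega\big[(J_{c-1}-J_c)/u+u(I_c-I_{c-1})\big]\,\frac{du}{2\pi\mathrm i\,u}.$$
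The contours enclose $0$ and $E_j^+$, and no letter of $E_j^-$.

**Theorem 7.** *For arbitrary points $p_0,\dots,p_m$ and every admissible $g$,*
$$\mathbb P(G=g)=\sum\prod_{j=1}^m\Omega[\Theta_j]\,W_j,\qquad\mathbb P(G\le g)=\sum\prod_{j=1}^m\Omega[\Theta_j],$$
*where both sums run over the systems of type $g$.*

*Proof.* For each $j$, cut the colours into the blocks $(e_{c-1},e_c]$, $1\le c\le l+1$. Here $a_0=b_0=0$, $a_{l+1}=s_j$ and $b_{l+1}=n-s_j$. Let $\sigma^j$ be the word whose block number $c$ has $b_c-b_{c-1}$ plus signs followed by $a_c-a_{c-1}$ minus signs. Write $\gamma_j,\Gamma_j$ for the operators attached to $p_j$.

*The event $G=g$.* Start on $U_0$ with $w=w_0\gamma_0$, and let $w$ evolve. On $U_j$, kill the process unless $w$ has pattern $\sigma^j$. If it has this pattern, replace $w$ by $w\rho_{\sigma^j}\gamma_j$.

Two properties hold by induction as long as the process is alive. The first $e_c$ colours occupy the particles of $f_c$, and $w$ decreases on each block. The evolution preserves the second property because the $\tau_s$ commute with the $\rho_i$.

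Consequently $w$ has pattern $\sigma^j$ exactly when each $f_c$, $c\in\mathcal C_j$, has $b_c$ particles after $s_j$. The process thus survives if and only if $G=g$. Following the expectation of $\mathbf 1_{\rm alive}\,\mathfrak G^t_w$ by means of Lemmas 2 and 4, we obtain
$$\mathbb P(G=g)=\big(1\,\Gamma_0\,\hat\pi_{\sigma^1}\Gamma_1\cdots\hat\pi_{\sigma^m}\Gamma_m,\ 1\big).\tag{8}$$

*The event $G\le g$.* Consider a second process. On $U_j$ it first applies $\rho_{\sigma^j}$. It is killed unless the result splits, and otherwise it applies $\gamma_j$. By Lemmas 2 and 3, it survives with probability
$$\big(1\,\Gamma_0\,\pi_{\sigma^1}\Gamma_1\cdots\pi_{\sigma^m}\Gamma_m,\ 1\big).\tag{9}$$
We claim that it survives if and only if $G\le g$. To prove this, we allow arbitrary sequences of operators $\tau_s$ between successive fronts. The vector $G$ is still defined by the values $f_c(s_j)$.

If $w$ splits at $s=s_j$ and has heights $h_i$, then $w\gamma_j$ has heights
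$$h^{\rm new}_i=h^-_{n-s+i}-(n-s)\quad(i\le s),\qquad h^{\rm new}_{s+i}=h^+_i\quad(i\ge 0).\tag{10}$$
The heights of $w_0$ are $r\mapsto\min(i,n-r)$. Hence every later height is a minimum of some of the functions $0$, $r\mapsto n-r$ and $f_c$, shifted by constants that do not depend on the sequences of $\tau_s$. Splitting means $h_{n-s}(s)\ge n-s$. So survival, if it is possible at all, is equivalent to $G\le g'$ for a fixed vector $g'$ with entries in $\mathbb Z\cup\{\infty\}$.

The value $G=g$ is attained by suitable sequences. Indeed, suppose that each $f_c$, $c\in\mathcal C_j$, starts with the particles $[1,e_c]$. Label the positions by $\sigma^j$, and apply the $\tau_s$ that move all the plus signs to the right. The particles of $f_c$ become $[1,a_c]\cup(s_j,s_j+b_c]$, and the hypothesis then holds for $\mathcal C_{j+1}$.

When $G=g$, the second process coincides with the first one, and survives. Hence $g\le g'$, and $G\le g$ implies survival.

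For the converse, we show that $h_{e_c}\le f_c-o_c$ while the process is alive, the constants being those of $g$. Sort $\sigma^j$ first inside $[1,e_c]$ and inside $(e_c,n]$. This does not change $h_{e_c}$. The remaining exchanges occur at places strictly between $b_c$ and $n-s+a_c$. So the heights $h'$ of $w\rho_{\sigma^j}$ satisfy
$$h'_{b_c}\le h_{e_c},\qquad h'_{n-s+a_c}\le h_{e_c}+n-s-b_c.$$
By (5) and (10), the inequality passes from $c$ to $c^\pm$. It is an equality for the route $(j)$. If $w\rho_{\sigma^j}$ splits, then $b_c=h'_{b_c}(s)\le f_c(s)-o_c$, which says that $G_c\le g_c$. The claim is proved.

*Evaluation of (8) and (9).* Let $\Psi_j$ be the function obtained after applying $\Gamma_j$. Suppose that $\Psi_{j-1}$ is symmetric in each block of $\sigma^j$, as $\Psi_0$ is. It is then a function of the flag $F_c=\{z_1,\dots,z_{e_c}\}$. Put
$$\mu_{j-1}(F)=\Psi_{j-1}(F)\ \Omega\Big[\sum_c(F_c-F_{c-1})(E-F_c)^*\Big].$$
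The sum of $1/D$ over the orderings of a block is $1$, so $(\Psi_{j-1},1)=\sum_F\mu_{j-1}(F)$. The weight $\mu_0$ is the unit mass at $E_0^-$.

Apply Proposition 5 at an ordering $\bar t$ that lists $E_j^+$ and then $E_j^-$. Let $B_c$ be the first $b_c$ letters of $E_j^+$, and $A_c$ the first $a_c$ letters of $E_j^-$. The factors of $N_{\sigma^j}$ that involve two different blocks give
$$\prod_{c=1}^l\Omega[-(B_c-B_{c-1})(E-F_c)^*]\ \Omega[-(F_c-F_{c-1})C_c]\ \Omega[(B_c-B_{c-1})C_c].$$
This vanishes unless $B_c\subset F_c$ and $F_c\cap E_j^-\subset A_c$ for all $c$.

The sums inside the blocks are given by Lemma 6. For (9) they equal $1$. For (8), note that $F_c-A_c-B_c=J_c-I_c^*$. The block $c$ therefore contributes
$$\oint\Omega\big[u(J_{c-1}-J_c)^*+u(I_c-I_{c-1})\big]\frac{du}{2\pi\mathrm i\,u}.$$
We have $\Omega[-uJ^*]=u^{|J|}\,\Omega[-J/u]\prod_{z\in J}(-z)^{-1}$. The last factors cancel in the product over $c$, which is thus $W_j$.

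The result depends on $\bar t$ only through the flags $A$ and $B$. So $\Psi_j$ has the symmetry needed to continue. In $\mu_j$, the factor $\Omega[E_j^-(E_j^+)^*]$ cancels the one brought by $\Gamma_j$. Apart from $W_j$, the weight of the step from $\mu_{j-1}(F)$ to $\mu_j(A,B)$ is then $\Omega$ of
$$\sum_c(B_c-B_{c-1})\big((E_j^+-B_c)^*-(E-F_c)^*+C_c\big)+\sum_c\big(A_c-F_c-A_{c-1}+F_{c-1}\big)C_c .$$
The second factor in the first sum is $J_c^*-I_c$. In the second sum, $A_c-F_c=I_c^*-R_c$. After a summation by parts on the terms in $I^*$, the whole expression is $\Theta_j$. Summing over the successive flags gives the theorem. ∎

For example, take a $3\times3$ board and $p_j=(j,j)$, $0\le j\le3$. Let $g_{(0)}=g_{(2)}=0$, and $g_c=1$ for the nine other routes. A system is a choice of $\{B,J\}=\{x_1,x_2\}$ and $\{C,I\}=\{y_1,y_2\}$. The theorem gives
$$\mathbb P(G\le g)=(1-x_1y_1)(1-x_3y_3)\sum\frac{(1-By_2)(1-By_3)}{1-B/J}\cdot\frac{(1-x_2C)(1-x_3C)}{1-C/I}.$$
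The sum equals $(1-x_1x_2y_2y_3)(1-x_2x_3y_1y_2)$. This agrees with a direct count: the cells $(1,1)$ and $(3,3)$ must be unmarked, and the two remaining chains of length two must be absent.

## 6. Unitary integrals

There are two other classical models. In the *geometric model*, the cell $(i,k)$ has weight $r\ge0$ with probability $(1-x_iy_k)(x_iy_k)^r$, and one maximizes the weight of a weakly increasing chain. In the *Poisson model*, one takes longest chains in a Poisson process of intensity one.

The lines through the points $p_j$ cut the rows and the columns into bands, and the board into rectangles. In the three models, the alphabet $X$ of a band is specialized by
$$\Omega[uX]=\prod_{x}(1-ux)^{-1},\qquad\Omega[uX]=\prod_x(1+ux),\qquad\Omega[uX]=e^{\xi u}\tag{11}$$
respectively, where $\xi$ is the width of the band.

**Lemma 8.** *Consider an event defined by the lengths of the longest chains in certain unions of these rectangles. Suppose that its Bernoulli probability is a symmetric function of the alphabet of each band. Then its probabilities in the three models are the specializations (11) of this function.*

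*Proof.* This is the usual standardization argument [St, Ch. 7]. The support of a geometric matrix follows the Bernoulli law. So the Bernoulli probability is $H\prod(1-x_iy_k)$, where $H$ enumerates, by row and column sums, the integer matrices whose strict chains satisfy the event.

Split each row and each column into unit ones, arranging its entries in decreasing order. This gives a permutation matrix, divided into bands, with the same chain lengths. The matrices above a given permutation contribute to $H$ a product of fundamental quasi-symmetric functions, one for each band.

For weak chains, one arranges the entries in increasing order instead. This complements all the descent sets. On symmetric functions, complementation is the involution exchanging $h_r$ and $e_r$, which gives the second specialization.

The third specialization sends each fundamental function of degree $r$ to $\xi^r/r!$. The term of a permutation then becomes the probability that the Poisson points form that permutation, with the same division into bands. ∎

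The formulas of Theorem 7 depend only on the sets $E_j^\pm$, so they are symmetric in each band. With (4), they therefore give the joint law of the $G(p_i,p_j)$ in all three models.

From now on, the points increase in both coordinates, and $G_c$ is defined in each model as in Lemma 1. Let $X_j,Y_j$ be the alphabets of the rows and columns between $p_{j-1}$ and $p_j$. Then $E_j^-=E_{j-1}^--X_j+Y_j^*$. By induction, $B_c$ consists of rows before $p_j$, and $C_c$ of columns before $p_j$. For $c\in\mathcal C_j$ and $d\in\mathcal C_{j-1}$, the definitions of Section 5 become
$$\begin{array}{c|ccc}c&R_c&S_c&k_c\\\hline d^-&X_j&Y_j+C_d&g_c-g_d\\(j-1)&X_j&Y_j&g_c\\d^+&X_j+B_d&Y_j&g_c-g_d\end{array}\qquad\begin{aligned}B_c&=R_c-J_c,\\C_c&=S_c-I_c.\end{aligned}\tag{12}$$

We call $g$ *stable* if all the $k_c$ are nonnegative, and $g$ is admissible whenever the $X_j,Y_j$ have the same large cardinality. The second condition says that $|B_c|$ increases weakly and $|C_c|$ decreases weakly along each $\mathcal C_j$. For $m=2$, it reduces to the two triangle inequalities $g_{(0)^\pm}\ge g_{(0)}+g_{(1)}$.

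In all three models $G$ is stable. One sees this by standardizing and then adding empty rows and columns.

We now regard $J_c$ and $I_c$ as alphabets of $k_c$ integration variables, and define $R_c,S_c,B_c,C_c$ by (12). The variables run over circles of radii less than $1$ and greater than all the parameters $x_i,y_k$. These radii increase with $j$. For fixed $j$, the radius of $J_c$ increases with $c$, and the radius of $I_c$ decreases with $c$. The contours in $W_j$ are the unit circle. Let $\Lambda_j$ be the sum (2), taken over $c\in\mathcal C_j$.

**Theorem 9.** *In the Bernoulli, geometric and Poisson models, for every stable $g$,*
$$\mathbb P(G\le g)=\int\prod_{j=1}^m\Omega[\Lambda_j]\ \prod_c dJ_c\,dI_c,\qquad\mathbb P(G=g)=\int\prod_{j=1}^m\Omega[\Lambda_j]\,W_j\ \prod_c dJ_c\,dI_c .$$

*Proof.* Let $A$ be a set of at least $k$ letters inside the circle, and let $\varphi$ be a symmetric power series in $k$ variables. Then
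$$\sum_{J\subset A,\ |J|=k}\varphi(J)\,\Omega[(A-J)J^*]=\int\varphi(J)\,\Omega[AJ^*]\,dJ,\tag{13}$$
because both sides send $s_\lambda(J)$ to $s_\lambda(A)$ when $\ell(\lambda)\le k$.

Take the Bernoulli model with large bands. In Theorem 7, $J_c$ ranges over the $k_c$-subsets of $A=R_c-B_{c-1}$, and $A-J_c=B_c-B_{c-1}$. Likewise, $I_c$ ranges over the $k_c$-subsets of $S_c-C_{c+1}$.

Apply (13) to these sums in decreasing order of the radii. At each step, the remaining factors are symmetric in the current alphabet, and holomorphic in it up to its circle. This turns $\Theta_j$ into $\Lambda_j$.

Now multiply all the $X_j,Y_j$ by a parameter $\theta$. In each model, both sides are holomorphic for $|\theta|\le1$. Their Taylor coefficients are specializations of symmetric functions that do not depend on the model, by Lemma 8 for the left side. These symmetric functions agree on all large alphabets, so they are equal. ∎

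For $m=1$, the first formula is (1).

## 7. Series expansions

For $r\ge0$, let $Z=u_1+\dots+u_r-v_1-\dots-v_r$, with $|u_a|<|v_b|$. Put
$$d_kZ=\frac{(-1)^r}{r!^2}\det\Big(\frac1{v_a-u_b}\Big)^2\ \prod_{a=1}^r\Big(\frac{u_a}{v_a}\Big)^k\frac{du_a\,dv_a}{(2\pi\mathrm i)^2}.$$
The identity of Geronimo–Case and Borodin–Okounkov [GC, BO] states that
$$\sum_{\ell(\lambda)\le k}s_\lambda(A)s_\lambda(B)=\Omega[AB]\,\det(1-K)_{\ell^2\{k,k+1,\dots\}},$$
where
$$K(a,b)=\oint\!\!\oint\frac{\Omega[Bu-A/u]}{\Omega[Bv-A/v]}\ \frac{u^b\,v^{-a-1}}{v-u}\ \frac{du\,dv}{(2\pi\mathrm i)^2}.$$
Expand the Fredholm determinant and sum the geometric series in the indices. One obtains, for $\varphi(J)=\Omega[JB]$,
$$\int\varphi(J)\,\Omega[AJ^*]\,dJ=\sum_{r\ge0}\oint\varphi(A+Z)\,\Omega[-AZ^*]\,d_kZ.\tag{14}$$
Taking coefficients in $B$ gives (14) for every symmetric function $\varphi$. Only the terms with $r^2\le\deg\varphi$ contribute, as one sees by scaling the $v_a$.

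To each route we attach two such alphabets $Z_c$ and $Z'_c$. Within $\mathcal C_j$, put
$$B_c=-(Z_1+\dots+Z_c),\qquad C_c=-(Z'_c+\dots+Z'_l),$$
and define $R_c,S_c,J_c,I_c$ by (12). Let
$$\Phi_j=\sum_{c\in\mathcal C_j}\Big(R_c(Z'_c-Z_c^*)+S_c(Z_c-Z_c'^*)+B_{c-1}Z_c^*+C_{c+1}Z_c'^*-Z_cC_c\Big).$$

Let $L$ be the total number of routes. List the $Z_c$ in the order of the radii of the $J_c$. Give their variables $u$ and $v$ the successive radii $\varepsilon^{2L},\varepsilon^{2L-1},\dots,\varepsilon$. Do the same for the $Z'_c$, following the order of the $I_c$.

**Theorem 10.** *In the Poisson model, for stable $g$ and small enough $\varepsilon$,*
$$\mathbb P(G\le g)=\sum\oint\prod_{j=1}^m\Omega[\Phi_j]\ \prod_c d_{k_c}Z_c\ d_{k_c}Z'_c .$$
*The sum runs over the sizes of all the $Z_c,Z'_c$, and converges absolutely. Inserting the factor $\prod_jW_j$ gives $\mathbb P(G=g)$.*

*Proof.* We first work in a fixed degree in the $X_j$ and $Y_j$. Apply (14) to the integrals of Theorem 9, in decreasing order of the radii. The alphabet $J_c$ is replaced by $R_c-B_{c-1}+Z_c$, so that $B_c=B_{c-1}-Z_c$. In the same way, $C_c=C_{c+1}-Z_c'$.

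The first two terms of (2) become $-(R_c-B_{c-1})Z_c^*-(S_c-C_{c+1})Z_c'^*$. The last two add up to
$$\sum_c\Big(Z_c(S_c-C_c)-(R_c-R_{c-1})C_c\Big)=\sum_c\Big(Z_cS_c-Z_cC_c+R_cZ_c'\Big).$$
This gives $\Phi_j$, and proves the identity in each degree.

It remains to check convergence. Take $\varepsilon\le1/2$. By Cauchy's determinant formula, the total variation of $d_kZ$ is at most $(16\varepsilon)^{r^2}$. Every factor that involves two integration variables is a bounded power of $1-\zeta$, with $|\zeta|\le1/2$.

The term with sizes $r_1,\dots,r_{2L}$, of sum $r$, is therefore bounded by
$$\varepsilon^{\,r_1^2+\dots+r_{2L}^2}\ \kappa^{r^2}\ \kappa_1^{\,r+1}.$$
Here $\kappa$ depends only on $m$, while $\kappa_1$ also depends on $\varepsilon$ and on the points. The series converges when $\varepsilon<\kappa^{-2L}$. The convergence is uniform if the $X_j,Y_j$ are multiplied by $\theta$ with $|\theta|\le1$. Comparing Taylor coefficients in $\theta$ ends the proof. ∎

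Write $p_j-p_{j-1}=(\xi_j,\eta_j)$. The positions of the points enter $\Omega[\Phi_j]$ only through the function $\exp(\eta_jz-\xi_j/z)$, evaluated at the variables of the routes ending at $p_j$, or at their inverses. The rest is a rational function, which couples $\mathcal C_j$ to $\mathcal C_{j-1}$ only. The series of [Li] for one source has the same two features.

Finally, let $\mathcal L$ be the directed landscape. Take space-time points $q_j=(\alpha_j,\tau_j)$ with $\tau_0<\dots<\tau_m$, and put $p_j=(\lambda^3\tau_j+2\lambda^2\alpha_j,\ \lambda^3\tau_j)$. These points increase when $\lambda$ is large. Dauvergne and Virág [DV, Th. 1.7] have proved that, in the Poisson model, the variables
$$\lambda^{-1}\Big(G(p_i,p_j)-2\lambda^3(\tau_j-\tau_i)-2\lambda^2(\alpha_j-\alpha_i)\Big)$$
converge jointly in law to the $\mathcal L(q_i;q_j)$ as $\lambda\to\infty$. Each limit has a continuous law. Combining this with (4), we obtain the following.

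**Corollary 11.** *For all real numbers $r_{ij}$,*
$$\mathbb P\big(\mathcal L(q_i;q_j)\le r_{ij}\ \text{ for all } i<j\big)=\lim_{\lambda\to\infty}\ \sum_g\mathbb P(G=g),$$
*where $\mathbb P(G=g)$ is given by Theorem 9 or Theorem 10. The finite sum runs over the stable $g$ such that*
$$g_c\le2\lambda^3(\tau_j-\tau_i)+2\lambda^2(\alpha_j-\alpha_i)+\lambda r_{ij}$$
*for every route $c$ from $p_i$ to $p_j$.*

Points with equal times are reached by the continuity of $\mathcal L$.
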